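\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Sp}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\newcommand{\1}{\mathbf 1}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Upper tail of the Fourier spectrum of percolation]
{The Fourier spectrum of critical percolation:\\ High moments and upper tail asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60K35, 60F10, 82B43}
\keywords{Critical percolation, spectral sample, large deviations, conformal covariance}

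\begin{abstract}
The spectral sample of a percolation crossing is the random set whose law is given by the squared Fourier--Walsh coefficients of the crossing function. We determine the upper tail of its size for critical site percolation on the triangular lattice. For an $n\times n$ square, the Fourier weight above level $\lambda n^{3/4}$ is $\exp(-\lambda^{8/5})$ up to constants in the exponent, for levels up to the order of the volume. In the scaling limit, the size $X_Q$ of the spectral sample of a quad $Q$ satisfies
$$\log\P\{X_Q>x\}\sim-\Theta\,\area(Q)^{-3/5}\,x^{8/5},$$
with the same constant $\Theta\in(0,\infty)$ for all Lipschitz quads.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

\subsection{Introduction}

The response of a Boolean function to noise can be read off from its Fourier--Walsh expansion; see \cite{GS15} for an introduction. Let $V$ be a finite set and write $f\colon\{-1,1\}^V\to\{-1,1\}$ as
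$$f(\omega)=\sum_{S\subset V}\widehat f(S)\prod_{x\in S}\omega_x .$$
The \emph{spectral sample} of $f$ is the random set $\Sp\subset V$ with $\P\{\Sp=S\}=\widehat f(S)^2$. If $\omega(0)$ is uniform and each bit $x$ is resampled at rate $u_x$, then
\begin{equation}\label{noise}
\E\big[f(\omega(0))f(\omega(s))\big]=\E\exp\Big(-s\sum_{x\in\Sp}u_x\Big).
\end{equation}

Benjamini, Kalai and Schramm \cite{BKS99} posed the problem of describing the law of the spectral sample $\Sp_n$ for the crossing of an $n\times n$ square by critical percolation. On the triangular lattice its mean size is of order $n^{3/4}$. After work of Schramm and Steif \cite{SSt10}, the \emph{lower} tail was found by Garban, Pete and Schramm \cite{GPS10}, who proved that
$$\P\big\{0<|\Sp_n|\le\lambda\,\E|\Sp_n|\big\}=\lambda^{2/3+o(1)}\qquad\text{as }\lambda\downarrow0,$$
for $\lambda\ge 1/\E|\Sp_n|$.

The \emph{upper} tail has remained undetermined. It has a direct meaning: $\P\{|\Sp_n|>N\}$ is the least mean square error with which the crossing function can be approximated by a polynomial of degree $N$. The first two moments of $|\Sp_n|$ agree with those of the number of pivotal sites, which gives $\P\{|\Sp_n|>\lambda n^{3/4}\}\le C\lambda^{-2}$. The identity fails for higher moments (see \cite[Section 1.1]{GPS10}), and we know of no better bound in the literature. The difficulty is that $\Sp_n$ is not defined in terms of a percolation configuration. Its probabilities are squares of alternating sums, to which spatial independence and the FKG inequality do not apply directly.

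In this paper we find the order of all moments of $|\Sp_n|$, and with it the upper tail up to constants in the exponent. In the scaling limit we obtain exact logarithmic asymptotics, and show that they depend on the domain only through its area.

\subsection{Crossing functions and their spectral samples}

We colour the faces of the hexagonal lattice of mesh $\eta$ independently open or closed, with probability $\frac12$ each, and identify a hexagon with its centre when measuring distances. A \emph{quad} $Q$ is a closed Jordan domain whose boundary is divided into four arcs. In counterclockwise order they are called the left, bottom, right and top side. The quad is \emph{crossed} if a connected subset of $Q$, covered by open hexagons, meets the left and right sides. Let $f_Q=\pm1$ indicate whether this happens, let $p_\eta(Q)$ be the crossing probability, and let $\Sp_Q$ be the spectral sample of $f_Q$. Rectangles always have sides parallel to the axes, and $\Sp_n$ refers to $[0,n]^2$ with $\eta=1$.

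Let $\alpha(r)$ be the probability, at mesh one, that four arms of alternating colours join a given hexagon to distance $r$. By a result of Du, Gao, Li and Zhuang \cite{DGLZ24}, which sharpens \cite{SW01}, we have $\alpha(r)\asymp r^{-5/4}$. We use the normalisation of \cite{GPS18},
$$\varrho=\varrho(\eta)=\eta^2/\alpha(1/\eta)\asymp\eta^{3/4}.$$
The letters $c,C$ denote positive finite constants, which may change from line to line.

\subsection{The main results}

Our first result holds on the lattice, for deviations up to the order of the volume.

\begin{theorem}[High moments]\label{moments}
There are $c,C,n_0$ such that, for all $n\ge n_0$ and all integers $1\le k\le n^2$,
\begin{equation}\label{mom}
c\,k^{5/8}n^{3/4}\le\E\big[|\Sp_n|^k\big]^{1/k}\le C\,k^{5/8}n^{3/4}.
\end{equation}
Moreover, for $1\le\lambda\le c\,n^{5/4}$,
\begin{equation}\label{tail}
\exp\big(-C\lambda^{8/5}\big)\le\P\big\{|\Sp_n|\ge\lambda n^{3/4}\big\}\le C\exp\big(-c\lambda^{8/5}\big).
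\end{equation}
\end{theorem}

The second result shows that the two constants in the exponent can be matched in the scaling limit.

\begin{theorem}[Upper tail asymptotics]\label{main}
For every quad $Q$, the variables $\varrho|\Sp_Q|$ converge in law, as $\eta\downarrow0$, to a finite random variable $X_Q$. There is a constant $\kappa\in(0,\infty)$ such that, for every quad with Lipschitz boundary,
\begin{equation}\label{laplace}
\lim_{t\uparrow\infty}t^{-8/3}\log\E\big[e^{tX_Q}\big]=\kappa\area(Q),
\end{equation}
and, with $\Theta=\frac58\big(\frac3{8\kappa}\big)^{3/5}$,
\begin{equation}\label{exact}
\lim_{x\uparrow\infty}x^{-8/5}\log\P\{X_Q>x\}=-\Theta\area(Q)^{-3/5}.
\end{equation}
\end{theorem}

Thus the rate is independent of the shape of $Q$, of the position of the four arcs, and of the crossing probability. We note three consequences.

\begin{cor}
Let $Q$ be a quad with Lipschitz boundary.
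\begin{enumerate}
\item[(i)] $\E\exp(bX_Q^{8/5})$ is finite for $b<\Theta\area(Q)^{-3/5}$ and infinite for $b>\Theta\area(Q)^{-3/5}$.
\item[(ii)] In dynamical percolation with resampling rate $\varrho$, the limiting correlation function $s\mapsto\lim_{\eta\downarrow0}\E[f_Q(\omega(0))f_Q(\omega(s))]$, $s\ge0$, extends to an entire function of order $8/3$ and type $\kappa\area(Q)$.
\item[(iii)] Let $N_\eta(\delta)$ be the least degree of a polynomial $P$ with $\E(f_Q-P)^2\le\delta$. Then the upper and lower limits of $\varrho N_\eta(\delta)$ as $\eta\downarrow0$ are both equal to
$$(1+o(1))\,\Theta^{-5/8}\area(Q)^{3/8}\big(\log\tfrac1\delta\big)^{5/8}\qquad\text{as }\delta\downarrow0 .$$
\end{enumerate}
\end{cor}

\begin{proof}
Part (i) is immediate from \eqref{exact}. By \eqref{noise}, the function in (ii) is $\E e^{-sX_Q}$. Its maximum modulus on $|s|=t$ is $\E e^{tX_Q}$, so (ii) follows from \eqref{laplace}. By Parseval's identity, $N_\eta(\delta)$ is the least $N$ with $\P\{|\Sp_Q|>N\}\le\delta$. Hence (iii) follows from the convergence in law and \eqref{exact}.
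\end{proof}

\begin{remark}[Comparison with the results of \cite{Ki14} and \cite{CGN16}]
Kiss \cite{Ki14}, improving on \cite{BCKS99}, proved bounds analogous to \eqref{tail} for the volume of the largest critical cluster. Our upper bound follows his strategy of estimating high moments by arm events in disjoint annuli. Families of disjoint annuli are also used for the lower tail in \cite[Section 4]{GPS10}. Camia, Garban and Newman \cite{CGN16} obtained exact tail asymptotics for the critical Ising magnetisation by combining the existence of a free energy with scaling, and \eqref{laplace} has the same origin. In our setting the main work is to show that the free energy exists, because a crossing function cannot be split by a change of boundary conditions. We use conformal covariance for this step.
\end{remark}

We do not know the value of $\Theta$. Note also that in \eqref{exact} the mesh tends to zero first. If $\lambda$ and $n$ grow together, we only prove \eqref{tail}.

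\section{Overview and setup of the proof}

Section~\ref{tools} collects the known results that we use. In Section~\ref{props} we state four propositions, and in Section~\ref{finish} we derive the theorems from them. The propositions are proved in Sections~\ref{upper}--\ref{rough}.

\subsection{Derivatives, arm events and scaling limits}\label{tools}

Let $\partial_xf$ be half the difference of the values of $f$ at $\omega_x=1$ and $\omega_x=-1$, and put $\partial_W=\prod_{x\in W}\partial_x$. Parseval's identity gives
\begin{equation}\label{deriv}
\P\{W\subset\Sp_Q\}=\E\big[(\partial_Wf_Q)^2\big].
\end{equation}
These numbers are the coefficients of the polynomial
$$Z_Q(w)=\E\prod_{x\in\Sp_Q}(1+w_x)=\sum_W\P\{W\subset\Sp_Q\}\prod_{x\in W}w_x .$$
By the Cauchy--Schwarz inequality, $\sum_S|\widehat f(S)^2-\widehat g(S)^2|\le\|f-g\|_2\|f+g\|_2$. Hence, as noted in \cite{GPS10}, the total variation distance between the laws of two spectral samples satisfies
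\begin{equation}\label{TV}
d_{\rm TV}(\Sp_Q,\Sp_{Q'})\le2\,\P\{f_Q\ne f_{Q'}\}^{1/2}.
\end{equation}
We write $\mu_{Q,\eta}=\varrho\sum_{x\in\Sp_Q}\delta_x$ and $\langle\psi,\mu\rangle=\int\psi\,d\mu$.

We freely use the Russo--Seymour--Welsh (RSW) bounds, the FKG inequality and the basic properties of lowest crossings. We also need the following facts.

\smallskip
\textbf{(P1)} At mesh one, four alternating arms cross an annulus with radii $r_0\le r<r'$ with probability at most $C(r/r')^{5/4}$. This follows from \cite{DGLZ24} and quasi-multiplicativity. The same bound holds for three alternating arms in a half-plane, for which the true exponent is $2$; see \cite{SW01,No08}. For each fixed rectangle $R$ we have $\E|\Sp_R|\asymp1/\varrho$; see \cite{GPS10}.

\smallskip
\textbf{(P2)} (Smirnov \cite{Sm01}.) If $R$ is a rectangle and $g$ is conformal in a neighbourhood of $R$, then $p_\eta(g(R))$ converges to a limit $p(R)\in(0,1)$ which does not depend on $g$. The limit is a continuous, strictly monotone function of the aspect ratio of $R$.

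\smallskip
\textbf{(P3)} (Garban, Pete and Schramm \cite[Section 10.1 and Theorem 10.3]{GPS18}.) For a rectangle $R$ and a continuous function $\psi>0$, the limit of $\E\exp(-\langle\psi,\mu_{R,\eta}\rangle)$ exists. If $g$ is conformal in a neighbourhood of $R$ and $s>0$, then
$$\lim_{\eta\downarrow0}\E\exp\big(-s\varrho|\Sp_{g(R)}|\big)=\lim_{\eta\downarrow0}\E\exp\big(-s\langle|g'|^{3/4},\mu_{R,\eta}\rangle\big).$$
In \cite{GPS18} it is shown that dynamical percolation with rates $\varrho\psi(x)$ has a scaling limit, and that $g^{-1}$ maps the limit for $\psi=1$ to the limit for $\psi=|g'|^{3/4}$. The form given here follows from \eqref{noise}. Indeed, the limit process is stationary and so has no fixed jump times, and the crossing event of a fixed quad is a continuity set \cite{SS11}.

\smallskip
\textbf{(P4)} (Schramm and Smirnov \cite[Appendix A]{SS11}.) Let $Q'\subset Q$ be quads with one common side, such that the two adjacent sides of $Q'$ are contained in the corresponding sides of $Q$. Suppose that each point of the fourth side of $Q'$ is joined to the fourth side of $Q$ by a path in $Q$ of diameter at most $\zeta$. Suppose also that every path in $Q$ from the left to the right side has diameter at least $d>2\zeta$, and that the hexagons have diameter less than $\zeta$. Then $\P\{f_Q\ne f_{Q'}\}\le\Delta(\zeta,d)$, where $\Delta(\zeta,d)\to0$ as $\zeta\downarrow0$ for fixed $d$.

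\subsection{Exponential moments, comparison and cutting}\label{props}

The first proposition provides all a priori bounds.

\begin{prop}[Exponential moments]\label{apriori}
There is $c_0>0$ with the following property. Let $\eta=1$ and $r\ge1$, let $R$ be a rectangle with both sides at least $r$, and let $U$ be a finite set of hexagons. Then
$$\E\exp\big(c_0r^{-3/4}|\Sp_R\cap U|\big)\le2\exp\big(|U|/r^2\big).$$
\end{prop}

For a fixed rectangle $R$, every exponential moment of $\varrho|\Sp_R|$ is therefore bounded as $\eta\downarrow0$. Together with (P3) this shows that $\mu_{R,\eta}$ converges in law, in the weak topology, to a random finite measure $\mu_R$ on $R$. It also shows that
\begin{equation}\label{expconv}
\lim_{\eta\downarrow0}\E e^{\langle\psi,\mu_{R,\eta}\rangle}=\E e^{\langle\psi,\mu_R\rangle}\qquad\text{for all continuous }\psi.
\end{equation}
By (P1) and uniform integrability, $\E\mu_R(R)>0$.

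For every quad $Q$ there is a unique rectangle $R_Q$ of area one, centred at the origin, and a unique homeomorphism $h_Q\colon R_Q\to Q$ which respects the sides and is conformal in the interior.

\begin{prop}[Convergence for varying quads]\label{conv}
Let $\eta_j\downarrow0$ and let $D_j$ be quads in a fixed bounded set. Suppose that $R_{D_j}$ converges to a rectangle $R$, and that $h_{D_j}$ converges locally uniformly in the interior of $R$ to a nonconstant map $g$. Then $p_{\eta_j}(D_j)\to p(R)$ and, at mesh $\eta_j$,
$$\varrho|\Sp_{D_j}|\longrightarrow\langle|g'|^{3/4},\mu_R\rangle\qquad\text{in law.}$$
The support of $\mu_R$ is almost surely a compact subset of the interior of $R$.
\end{prop}

Taking $D_j=Q$ proves the first statement of Theorem~\ref{main}, with
\begin{equation}\label{XQ}
X_Q=\langle\varphi_Q,\mu_{R_Q}\rangle,\qquad\varphi_Q=|h_Q'|^{3/4}.
\end{equation}
In particular $X_{sQ}=s^{3/4}X_Q$. For a compact subset $K$ of the interior of $R_Q$ we put $X_Q^K=\langle\varphi_Q\1_K,\mu_{R_Q}\rangle$.

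We say that a quad $D$ is \emph{$\eps$-close to} $Q$ if
\begin{itemize}
\item $D$ contains $h_Q(0)$ and lies in the $\eps$-neighbourhood of $Q$;
\item its left, top and right sides lie within distance $\eps$ of the corresponding sides of $Q$;
\item its bottom side lies within distance $\eps$ of the union of the bottom and left sides of $Q$.
\end{itemize}
A comparison of $\Sp_D$ and $\Sp_Q$ through \eqref{TV} would be useless for exponentially rare events. However, if the crossing probabilities agree, then the two quads are conformally equivalent in the limit, and their whole tails can be compared. It is essential that in the next statement $\eps$ does not depend on $F$.

\begin{prop}[Comparison]\label{compare}
Let $Q$ be a quad, $K$ a compact subset of the interior of $R_Q$, and $\theta\in(0,1)$. There is $\eps>0$ with the following property. If $\eta_j\downarrow0$, the quads $D_j$ are $\eps$-close to $Q$, and $p_{\eta_j}(D_j)-p_{\eta_j}(Q)\to0$, then
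$$\liminf_{j\uparrow\infty}\E F\big(\varrho|\Sp_{D_j}|\big)\ge\E F\big((1-\theta)X^K_Q\big)$$
for every continuous increasing function $F\colon[0,\infty)\to[0,\infty)$.
\end{prop}

The last proposition produces such quads inside a larger rectangle. For a random quad $D$, the quantities $p_\eta(D)$ and $Z_D$ refer to an independent percolation in $D$.

\begin{prop}[Cutting]\label{cut}
Let $Q_1,\dots,Q_m$ be disjoint quads in the interior of a rectangle $R$, and let $\eps>0$. There is $\gamma>0$ such that, for all small $\eta$, there is an event $E$ with $\P(E)\ge\gamma$, and there are random quads $D_1,\dots,D_m$ defined on $E$, with the following properties.
\begin{enumerate}
\item[(i)] $D_i$ is $\eps$-close to $Q_i$, and $|p_\eta(D_i)-p_\eta(Q_i)|$ is bounded by a deterministic quantity tending to zero with $\eta$.
\item[(ii)] Coefficient by coefficient,
\begin{equation}\label{cutineq}
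Z_R(w)\ge4^{1-m}\,\E\Big[\1_E\prod_{i=1}^m\big(Z_{D_i}(w)-1\big)\Big].
\end{equation}
\item[(iii)] Suppose that the $Q_i$ are translates of a rectangle $Q_0$ and form a rectangular array with gaps $\eps$, whose distance from each side of $R$ is between $\eps$ and $2\eps+\diam Q_0$. Then one can take $\gamma=c^m$. Here $c$, the admissible range of $\eta$ and the bound in {\rm(i)} depend only on $Q_0$ and $\eps$.
\end{enumerate}
\end{prop}

In (iii), each $Q_i$ differs from a lattice translate of $Q_0$ by a shift of order $\eta$. By (P4) such a shift changes the crossing probability by $o(1)$. So for small $\eps$, Proposition~\ref{compare} with $Q=Q_0$ applies uniformly to all the $D_i$.

\subsection{Completion of the proofs}\label{finish}

\begin{proof}[Proof of Theorem~\ref{moments}]
Apply Proposition~\ref{apriori} with $r=n/\sqrt k$ and with $U$ the set of hexagons meeting the square. Since $x^k\le k!\,e^x$,
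$$\E|\Sp_n|^k\le2\,k!\,(r^{3/4}/c_0)^ke^{Ck},$$
which is the upper bound in \eqref{mom}. That bound also holds for $k>n^2$, because $|\Sp_n|\le Cn^2$.

For the lower bound let $Q_0$ be the unit square, let $\theta=\frac12$, and choose $K$ with $\E X^K_{Q_0}>0$. Fix $\eps$ small enough for Proposition~\ref{compare}. An $\ell\times\ell$ array of unit squares with gaps $\eps$ fits into a square of side $s=\ell(1+\eps)+\eps$. At mesh $\eta=s/n$, the spectral sample of this square is a rescaled copy of $\Sp_n$. If $\ell\le cn$, then $\eta$ is small, and Proposition~\ref{compare} with $F(x)=x$ shows that the spectral sample of each $D_i$ has mean size at least $c\eta^{-3/4}$. Set all $w_x$ equal in \eqref{cutineq} and compare the terms of degree $m=\ell^2$. This gives
$$\E|\Sp_n|^m\ge m!\;\E\binom{|\Sp_n|}{m}\ge m!\,\big(c\,(n/\ell)^{3/4}\big)^m\ge\big(c\,m^{5/8}n^{3/4}\big)^m .$$
For general $k\le n^2$ take $\ell=\lfloor\min\{\sqrt k,cn\}\rfloor$ and use that the $L^k$-norm increases with $k$.

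The upper bound in \eqref{tail} follows from Markov's inequality with $k=\lfloor c\lambda^{8/5}\rfloor$, and is trivial if this is zero. For the lower bound take $k=\lceil C\lambda^{8/5}\rceil\le n^2$, with $C$ so large that $\E[|\Sp_n|^k]^{1/k}\ge2\lambda n^{3/4}$. The Paley--Zygmund inequality and \eqref{mom} then give
$$\P\big\{|\Sp_n|\ge\lambda n^{3/4}\big\}\ge\frac{(\E|\Sp_n|^k)^2}{4\,\E|\Sp_n|^{2k}}\ge e^{-Ck}.\qedhere$$
\end{proof}

For a rectangle $R$ and a Borel function $\psi\ge0$ on $R$, let $\Lambda_R^+(\psi)$ and $\Lambda_R^-(\psi)$ be the upper and lower limits of $t^{-8/3}\log\E e^{t\langle\psi,\mu_R\rangle}$ as $t\uparrow\infty$. The next lemma shows that a neighbourhood of the boundary does not contribute.

\begin{lemma}\label{boundary}
Let $q>8/3$ and $0\le\psi\in L^q(R)$. Then $\Lambda_R^+(\psi)\le C\|\psi\|_q^{8/3}$, where $C$ depends only on $R$ and $q$. Moreover $\Lambda_R^\pm(\psi\1_K)\to\Lambda_R^\pm(\psi)$ as the compact sets $K$ exhaust the interior of $R$.
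\end{lemma}

\begin{proof}
Apply Proposition~\ref{apriori} with $c_0r^{-3/4}=t\varrho$, so that $r\eta\asymp t^{-4/3}$, and let $\eta\downarrow0$. For $t\ge t_0(R)$ we get
\begin{equation}\label{local}
\E e^{t\mu_R(U)}\le2\exp\big(Ct^{8/3}\area(U)\big).
\end{equation}
This holds first for finite unions $U$ of open rectangles, then for open sets by monotone convergence, and then for Borel sets by outer regularity.

We may assume $\|\psi\|_q=1$. Then $\psi\le\sum_{j\ge0}2^j\1_{U_j}$, where $U_0=R$ and, for $j\ge1$, the set $U_j=\{\psi>2^{j-1}\}$ has area at most $2^{-(j-1)q}$. Take weights $a_j$ proportional to $(j+1)^{-2}$ with sum one. H\"older's inequality and \eqref{local} give
$$\log\E e^{t\langle\psi,\mu_R\rangle}\le\log2+Ct^{8/3}\sum_{j\ge0}a_j^{-5/3}\,2^{8j/3}\area(U_j),$$
and the series converges. This proves the first claim. For $\theta\in(0,1)$, H\"older's inequality also gives
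$$\Lambda^\pm_R(\psi\1_K)\le\Lambda^\pm_R(\psi)\le(1-\theta)^{-5/3}\Lambda^\pm_R(\psi\1_K)+\theta^{-5/3}\Lambda^+_R(\psi\1_{R\setminus K}).$$
The last term tends to zero as $K$ increases, by the first claim. Now let $\theta\downarrow0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Put $\kappa^\pm(Q)=\Lambda^\pm_{R_Q}(\varphi_Q)$. By \eqref{XQ}, these are the upper and lower limits in \eqref{laplace}. If $Q$ has Lipschitz boundary, then $Q$ and $R_Q$ are quasidiscs. So $h_Q$ has a quasiconformal extension to the plane, and $h_Q'\in L^{p}$ for some $p>2$; see \cite{LV73}. Hence Lemma~\ref{boundary} applies to $\varphi_Q$, and in particular $\kappa^+(Q)<\infty$. Below we always take $K$ so large that $X_Q^K$ is not almost surely zero.

\emph{Step 1: Rectangles.} Let $Q$ be an $a\times b$ rectangle and let $R$ be any rectangle. Fix $\theta$ and $K$, and let $\eps$ be small enough for Proposition~\ref{compare}. For large $s$, the rectangle $sR$ contains an array as in Proposition~\ref{cut}(iii), consisting of
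$$m=(1+o(1))\frac{s^2\area(R)}{(a+\eps)(b+\eps)}$$
translates of $Q$. Put $w_x=e^{t\varrho}-1$ in \eqref{cutineq} and let $\eta\downarrow0$. By \eqref{expconv} and Proposition~\ref{compare},
$$\E e^{ts^{3/4}X_R}=\E e^{tX_{sR}}\ge\Big(c\,\E\big[e^{t(1-\theta)X^K_Q}-1\big]\Big)^m,$$
where $c$ depends neither on $s$ nor on $t$. Letting $s\uparrow\infty$ yields, for every $t>0$,
\begin{equation}\label{super}
\frac{\kappa^-(R)}{\area(R)}\ge\frac{t^{-8/3}}{(a+\eps)(b+\eps)}\log\Big(c\,\E\big[e^{t(1-\theta)X^K_Q}-1\big]\Big).
\end{equation}
The right side is positive for large $t$, so $\kappa^-(R)>0$. Now take the upper limit as $t\uparrow\infty$ in \eqref{super}, which removes $c$. Then let $\eps\downarrow0$, $\theta\downarrow0$ and let $K$ increase. Lemma~\ref{boundary} gives
$$\kappa^-(R)/\area(R)\ge\kappa^+(Q)/\area(Q).$$
As both rectangles are arbitrary, \eqref{laplace} holds for all rectangles, with one constant $\kappa\in(0,\infty)$.

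\emph{Step 2: Lipschitz quads.} Let $Q_1,\dots,Q_m$ be disjoint Lipschitz quads in the interior of a rectangle $R$. Let $\psi\ge0$ be continuous, with $\psi>u_i>0$ on $Q_i$. Given $\theta$ and $K_1,\dots,K_m$, use \eqref{cutineq} with small $\eps$ and $w_x=e^{t\varrho\psi(x)}-1$. As in Step 1,
$$\E e^{t\langle\psi,\mu_R\rangle}\ge4^{1-m}\gamma\prod_{i=1}^m\E\Big[\exp\big(tu_i(1-\theta)X^{K_i}_{Q_i}\big)-1\Big]\qquad\text{for all }t>0 .$$
Let $t\uparrow\infty$, and then remove $\theta$ and the $K_i$ by Lemma~\ref{boundary}. We obtain
\begin{equation}\label{add}
\Lambda^\pm_R(\psi)\ge u_1^{8/3}\kappa^\pm(Q_1)+\sum_{i=2}^mu_i^{8/3}\kappa^-(Q_i).
\end{equation}

Let $Q$ be a Lipschitz quad. First apply \eqref{add} with $R=R_Q$, with continuous minorants $\psi$ of $\varphi_Q$, and with small squares $Q_i$. By Step 1,
$$\kappa^-(Q)\ge\kappa\int_{R_Q}\varphi_Q^{8/3}=\kappa\int_{R_Q}|h_Q'|^2=\kappa\area(Q).$$
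Next take a rectangle $R$ containing $Q_1=Q$ in its interior, and take $\psi=1$. Since $\partial Q$ has area zero, we can choose disjoint squares $Q_2,\dots,Q_m$ in $R\setminus Q$ whose total area is arbitrarily close to that of $R\setminus Q$. Letting $u_i\uparrow1$ in \eqref{add} gives
$$\kappa\area(R)\ge\kappa^+(Q)+\kappa\area(R\setminus Q).$$
This proves \eqref{laplace}.

\emph{Step 3: The tail.} Put $v=\kappa\area(Q)$. For every real $u$,
$$\lim_{x\uparrow\infty}x^{-8/5}\log\E\exp\big(ux^{3/5}X_Q\big)=v\max\{u,0\}^{8/3}.$$
For $u>0$ this is \eqref{laplace}, and for $u\le0$ it follows from Jensen's inequality. The limit is differentiable in $u$. By the G\"artner--Ellis theorem \cite[Theorem 2.3.6]{DZ98}, $X_Q/x$ satisfies a large deviation principle with speed $x^{8/5}$ and rate
$$\sup_{u\ge0}\big(uy-vu^{8/3}\big)=\tfrac58\big(\tfrac3{8v}\big)^{3/5}y^{8/5},\qquad y\ge0 .$$
This implies \eqref{exact}.
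\end{proof}

\section{Upper bounds for the moments}\label{upper}

This section contains the proof of Proposition~\ref{apriori}. The mesh is one, distances are measured in the maximum norm, and $j_0$ is a large absolute constant. We only consider hexagons meeting $R$. For $j_0\le j<l$, let $A(x,j,l)$ be the set of hexagons $y$ with $2^j\le|y-x|<2^l$. Let $\Pi(x,j,l)$ be the event that the colours outside $A(x,j,l)$ can be chosen so that $x$ is pivotal for $f_R$. This event depends only on the colours in $A(x,j,l)$.

\begin{lemma}\label{annulus}
Suppose that $2^{l+3}$ is at most $r$, and at most the distance from $x$ to the corners of $R$. Then $\P(\Pi(x,j,l))\le C\,2^{-5(l-j)/4}$.
\end{lemma}

\begin{proof}
A pivotal hexagon has open arms to the left and right sides and closed arms to the top and bottom sides. Let $d$ be the distance from $x$ to $\partial R$. If $d\ge2^l$, four alternating arms cross the annulus and (P1) applies. Otherwise the box of radius $2^l$ around $x$ meets exactly one side. Then there are four alternating arms from radius $2^j$ to radius $d$. There are also three alternating arms in a half-plane, around the boundary point nearest to $x$, from radius $4\max\{d,2^j\}$ to radius $2^{l-2}$. Either requirement may be void. The two events depend on disjoint sets of hexagons, and (P1) gives the claim.
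\end{proof}

Let $W$ be a set of $k\ge1$ hexagons. We list its elements in farthest-point order. Let $x_{-3},\dots,x_0$ be the corners of $R$. For $i=1,\dots,k$, choose a new element $x_i\in W$ whose distance $d_i$ from $\{x_{-3},\dots,x_{i-1}\}$ is maximal. Put $\bar d_i=\max\{1,\min\{d_i,r\}\}$.

\begin{lemma}\label{kpoint}
$\P\{W\subset\Sp_R\}\le C^k\prod_{i=1}^k\bar d_i^{\,-5/4}$.
\end{lemma}

\begin{proof}
Call a pair $(i,j)$ \emph{eligible} if $i\ge1$, $j\ge j_0$ and $2^{j+4}\le\bar d_i$. Call an eligible pair \emph{clear} if no $y\in W$ satisfies $2^{j-1}\le|y-x_i|\le2^{j+2}$.

We first show that the annuli $A(x_i,j,j+1)$ of the clear pairs are disjoint. Suppose that the annuli of $(i,j)$ and $(i',j')$ share a hexagon $z$, where $i<i'$. Put $D=|x_i-x_{i'}|$. Then $D\ge d_{i'}\ge2^{j'+4}$, so that $|z-x_{i'}|<D/8$. Hence $\frac892^j<D<\frac872^{j+1}$, and $(i,j)$ is not clear.

Next we show that at most $5k$ eligible pairs fail to be clear. Let $(i,j)$ be such a pair, with witness $y\in W$. Let $l$ be the least index with $|x_l-y|<2^{j-2}$. Then $0<|x_l-x_i|<2^{j+3}$. Since $d_i\ge2^{j+4}$, this forces $l>i$, and therefore $d_l<2^{j+3}$. On the other hand, $y$ has distance at least $2^{j-2}$ from all points preceding $x_l$. By the maximality of $d_l$ we get $d_l\ge2^{j-2}$. Thus a given $l$ allows at most five values of $j$. Given $l$ and $j$, the index $i$ is unique, because two candidates for $x_i$ would be at least $2^{j+4}$ apart and both at distance less than $2^{j+3}$ from $x_l$.

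For each $i$, merge consecutive clear annuli into maximal ones. This produces at most $6k$ disjoint annuli $A(x_i,j,l)$, none of which meets $W$. The sum of their values $l-j$ is at least $\sum_i\log_2\bar d_i-Ck$.

If $\partial_Wf_R(\omega)\ne0$, then each $x_i$ is pivotal for some choice of the colours on $W$. So all the corresponding events $\Pi(x_i,j,l)$ occur. These events are independent, and $|\partial_Wf_R|\le1$. The claim now follows from \eqref{deriv} and Lemma~\ref{annulus}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{apriori}]
We sum Lemma~\ref{kpoint} over the $k$-subsets $W$ of $U$. If $d_i\ge r$, call $x_i$ a root. Otherwise attach $x_i$ to an earlier point at distance $d_i$, which may be a corner. This defines a forest.

Each $W$ has $k!$ labellings by $1,\dots,k$. A labelled forest is determined by declaring each label to be a root or assigning to it one of $k+3$ parents. For a fixed labelled forest we sum over the positions of the points, starting at the leaves. A root contributes at most $|U|r^{-5/4}$. Any other point contributes at most
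$$\sup_z\sum_{y\colon|y-z|<r}\max\{1,|y-z|\}^{-5/4}\le Cr^{3/4}.$$
With $N=|U|/r^2$ we conclude that, for an absolute constant $C_1\ge1$,
$$\E\binom{|\Sp_R\cap U|}{k}\le\big(C_1r^{3/4}\big)^k\frac{(N+k)^k}{k!}\le\big(eC_1r^{3/4}\big)^ke^N .$$
Multiply by $w^k$, where $w=r^{-3/4}/(2eC_1)$, and sum over $k\ge0$. This gives $\E(1+w)^{|\Sp_R\cap U|}\le2e^N$. Since $1+w\ge e^{w/2}$, the proposition follows.
\end{proof}

\section{Cutting a rectangle into random quads}\label{cutting}

Here we prove Proposition~\ref{cut}. We first surround each $Q_i$ by a frame of two open and two closed paths, in such a way that the frame is easier to cross than $Q_i$. We then explore an interface inside the frame until the crossing probability has dropped to that of $Q_i$.

\subsection{Coordinates}

By the Schoenflies theorem there is a homeomorphism $\Phi$ of the plane, equal to the identity outside $R$, which maps a row of $m$ disjoint congruent rectangles onto $Q_1,\dots,Q_m$ and respects the sides. In the situation of (iii) we take the identity instead. We describe everything in the coordinates given by $\Phi^{-1}$. Thus the $Q_i$ are congruent rectangles arranged in rows, which we call \emph{cells}. In these coordinates the diameters of the hexagons tend to zero with $\eta$. By RSW and FKG, any fixed rectangle is crossed in a given direction by a given colour with probability bounded away from zero.

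Choose $\sigma>0$ small compared with the cells and the gaps between them, and so small that distance $10\sigma$ in the new coordinates corresponds to distance less than $\eps$ in the old ones. When discussing one cell or its row, we translate so that the cell is $[0,a]\times[0,b]$. A \emph{path} is a self-avoiding chain of neighbouring hexagons. Strips are replaced by lattice approximations, which changes distances by $o(1)$.

Each probability bound below combines $O(m)$ crossings of rectangles of bounded shape by FKG. In the situation of (iii) this gives bounds $c^m$ with the stated uniformity. In general we allow $c$ to depend on $\Phi$.

\subsection{Construction of the frames}

For each row consider the two horizontal strips $\{-\sigma<y<0\}$ and $\{b<y<b+\sigma\}$ in $R$. Let $\beta$ be the lowest closed crossing of the first strip and $\tau$ the highest closed crossing of the second. Let $E_1$ be the event that
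\begin{itemize}
\item all these paths exist and, traversed from left to right, never move back by more than $2\sigma$;
\item the path $\tau$ of each row is joined to the path $\beta$ of the next row by a closed path lying between them in $R$;
\item in the same way, the lowest $\beta$ is joined to the bottom side of $R$ and the highest $\tau$ to the top side.
\end{itemize}

We claim that $\P(E_1)\ge c^m$. All requirements follow from closed crossings of suitable rectangles, and only the bound on backward moves needs an argument. Divide the strip of $\beta$ into squares of side $\sigma$ and ask for a closed vertical crossing $\pi$ of each. Every hexagon of $\beta$ is joined to the bottom of the strip by an open path below $\beta$, possibly empty, and such a path cannot cross $\pi$. If $\beta$ visited a hexagon to the left of $\pi$ after one to the right of $\pi$, their two open paths would reach the bottom in reversed order. This is impossible by planarity. The same argument applies to $\tau$, and the claim follows.

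Condition on $E_1$ and on all paths $\beta,\tau$. In each row, the hexagons in the \emph{channel} between $\beta$ and $\tau$ remain independent and unbiased. For the $i$th cell, let $\lambda_i$ be the leftmost open path in the channel which joins $\beta$ to $\tau$ within $\{0<x<\sigma\}$. Let $\rho_i$ be the rightmost such path within $\{a-\sigma<x<a\}$. Let $E_2$ be the event that
\begin{itemize}
\item all these paths exist;
\item for consecutive cells of a row, $\rho_i$ is joined to $\lambda_{i+1}$ by an open path lying between them in $\{0<y<b\}$;
\item in the same way, the first $\lambda_i$ and the last $\rho_i$ of each row are joined to the left and right sides of $R$.
\end{itemize}
Complete the configuration in the channels by independent colours elsewhere. Then $E_2$ is implied by open crossings of $O(m)$ rectangles, so its conditional probability is at least $c^m$.

On $E_1\cap E_2$, let $D_i^0$ be the component of the complement of $\beta\cup\tau\cup\lambda_i\cup\rho_i$ containing the centre of the cell. It is a Jordan domain made of hexagons. Because backward moves are bounded, it lies within distance $3\sigma$ of the cell.

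Label each boundary edge of $D_i^0$ by the path on its outer side. Opposite paths are never adjacent, and the boundary winds once around the centre. Two labels cannot interlace along the boundary, since the four paths are disjoint and connected. Hence each label occupies a single arc, and $D^0_i$ is a quad. Here and below we move the boundary of such a quad inwards by $\eta/100$ in the original coordinates, so that its crossing function depends only on the hexagons inside.

If all $D^0_i$ of some row are crossed, the open connections in $E_2$ produce a crossing of $R$. If every row contains a quad $D_i^0$ which is not crossed, the closed connections in $E_1$ produce a closed path from the bottom to the top of $R$. Therefore
\begin{equation}\label{orand}
R\text{ is crossed}\iff\text{in some row all }D_i^0\text{ are crossed.}
\end{equation}

Finally, consider any curve crossing the cell $Q_i$ from left to right. It avoids $\beta$ and $\tau$, and it meets $\lambda_i$ and $\rho_i$. A minimal piece of it joining $\lambda_i$ to $\rho_i$ passes through the middle of the cell, and so it crosses $D_i^0$. Thus
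\begin{equation}\label{easier}
p_\eta(D^0_i)\ge p_\eta(Q_i).
\end{equation}

\subsection{Adjusting the crossing probability}

Given the frames, the colours in the $D_i^0$ are still independent and unbiased. In each $D_i^0$ we explore the percolation interface starting at the corner between the left and bottom sides, revealing one hexagon at a time. Let $M$ be the conditional probability that $D_i^0$ is crossed, given the hexagons revealed so far. We stop as soon as $M\le p_\eta(Q_i)$. Let $E_3$ be the event that in every cell this happens before a hexagon outside $\{x<6\sigma\}$ is revealed.

With probability at least $c$, independently for each cell, a closed path within $\{2\sigma<x<3\sigma\}$ joins the bottom and top sides of $D_i^0$. The interface cannot cross this path. Because backward moves of $\beta$ and $\tau$ are bounded, it then stays in $\{x<6\sigma\}$, and if it were run to its end it would show that $M=0$. Hence $E=E_1\cap E_2\cap E_3$ has probability at least $c^m$.

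Revealing a hexagon changes $M$ by half the conditional probability that it is pivotal. A pivotal hexagon in $\{x<6\sigma\}$ is joined to the right side by an open path of unrevealed hexagons. By RSW this has probability $o(1)$, uniformly. Together with \eqref{easier} this shows that, on $E$, at the stopping time
\begin{equation}\label{tuned}
p_\eta(Q_i)-o(1)\le M\le p_\eta(Q_i).
\end{equation}
In particular $M>0$ for small $\eta$.

Let $D_i$ be the component of the unrevealed part of $D^0_i$ containing the centre of the cell. The revealed open hexagons are connected to $\lambda_i$ and stay away from $\rho_i$. The revealed closed hexagons are connected to $\beta$, and they do not touch $\tau$ because $M>0$. Adding them to $\lambda_i$ and $\beta$ respectively, we see as before that $D_i$ is a quad. It is crossed if and only if $D_i^0$ is crossed, so $M=p_\eta(D_i)$. This is the usual domain Markov property. By construction $D_i$ is $\eps$-close to $Q_i$ if $\sigma$ is small. With \eqref{tuned}, this proves (i) and (iii).

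\subsection{The product inequality}

Changing the colours inside $D_1\cup\dots\cup D_m$ affects neither the extremal paths, nor the explorations, nor the event $E$. So $E$ is a disjoint union of subcubes of the configuration space. On each subcube the quads $D_i$ and the colours outside them are fixed, and the colours inside are free.

Put $F_i=(1+f_{D_i})/2$. By \eqref{orand}, on such a subcube
$$f_R=1-2\prod_{\text{rows}}\Big(1-\prod_{i\text{ in the row}}F_i\Big).$$
Let $W=W_1\cup\dots\cup W_m$, where each $W_i$ is a nonempty set of hexagons of $D_i$. Only the monomial $F_1\cdots F_m$ survives the derivative $\partial_W$. Hence, on the subcube,
$$(\partial_Wf_R)^2=4^{1-m}\prod_{i=1}^m(\partial_{W_i}f_{D_i})^2,$$
and the factors are independent. For each $W$, restrict the expectation in \eqref{deriv} to the subcubes for which $W$ has this form. The resulting lower bound is the coefficient of $\prod_{x\in W}w_x$ on the right side of \eqref{cutineq}. This proves (ii) and completes the proof of Proposition~\ref{cut}.\qed

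\section{Conformal covariance for rough quads}\label{rough}

It remains to prove Propositions~\ref{conv} and~\ref{compare}. We use standard facts about conformal maps and harmonic measure, for which we refer to \cite{Po92,La05}. For a rectangle $R$, let $R^\delta$ be the rectangle obtained by moving each side inwards by $\delta$.

\begin{proof}[Proof of Proposition~\ref{conv}]
By (P4), $\limsup_{\eta\downarrow0}\P\{f_R\ne f_{R^\delta}\}$ tends to zero with $\delta$. Total variation distance is lower semicontinuous under convergence in law, so \eqref{TV} gives
\begin{equation}\label{shrink}
\lim_{\delta\downarrow0}d_{\rm TV}(\mu_R,\mu_{R^\delta})=0 .
\end{equation}
This proves the statement about the support.

Write $R_j=R_{D_j}$ and $g_j=h_{D_j}$. We may pass to a subsequence along which $p_{\eta_j}(D_j)$ converges and the law of $\varrho|\Sp_{D_j}|$ converges on $[0,\infty]$. It suffices to identify the two limits.

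Let $\xi>0$ and let $\delta_0$ be sufficiently small. By Lemma~\ref{cuts} in the appendix and four applications of (P4), for large $j$ there is $\delta_j\in[\delta_0^2,\delta_0]$ with
$$\P\big\{f_{D_j}\ne f_{g_j(R_j^{\delta_j})}\big\}\le\xi .$$
Pass to a further subsequence with $\delta_j\to\delta$. Then $g_j\to g$ uniformly near $R^\delta$, and $g$ is conformal there by Hurwitz's theorem. Let $R'$ be slightly longer and thinner than $R^\delta$, and let $R''$ be slightly shorter and taller. For large $j$, the crossing events of $g_j(R_j^{\delta_j})$ and $g(R^\delta)$ both contain that of $g(R')$ and are both contained in that of $g(R'')$. By (P2) it follows that
$$\limsup_{j\uparrow\infty}\P\big\{f_{D_j}\ne f_{g(R^\delta)}\big\}\le\xi .$$

Hence the limit of $p_{\eta_j}(D_j)$ is within $\xi$ of $p(R^\delta)$. By \eqref{TV} and (P3), the limit law of $\varrho|\Sp_{D_j}|$ is within total variation distance $2\sqrt\xi$ of the law of $\langle|g'|^{3/4},\mu_{R^\delta}\rangle$. Now let $\delta_0\downarrow0$, use \eqref{shrink}, and let $\xi\downarrow0$.
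\end{proof}

\begin{proof}[Proof of Proposition~\ref{compare}]
For small $\eps$, the left and right sides of any quad that is $\eps$-close to $Q$ are at distance at least $d$, where $d>0$ depends only on $Q$. We again write $R_j=R_{D_j}$ and $g_j=h_{D_j}$.

\emph{Step 1: Compactness.} Let $R_j$ have width $a_j$ and height $1/a_j$. By the Cauchy--Schwarz inequality, some horizontal segment across $R_j$ has an image of length at most $a_j\area(D_j)^{1/2}$. So $a_j$ is bounded below. Similarly, some vertical segment has an image of length at most $\area(D_j)^{1/2}/a_j$. Every crossing of $D_j$ meets this image and has diameter at least $d$. If $a_j\to\infty$ along a subsequence, RSW would give $p_{\eta_j}(D_j)\to0$, whereas $p_{\eta_j}(Q)\to p(R_Q)>0$. So $a_j$ is also bounded above.

Consequently the left and right sides of $D_j$ both have harmonic measure at least $c$ seen from $g_j(0)$. As they are at distance at least $d$ from each other, Beurling's estimate shows that $g_j(0)$ stays away from $\partial D_j$. By Koebe's theorem, $|g_j'(0)|$ is bounded below. Thus every subsequence has a further subsequence satisfying the assumptions of Proposition~\ref{conv}, with limits $R$ and $g$.

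That proposition gives $p(R)=p(R_Q)$, and so $R=R_Q$ by (P2). It also gives, by Fatou's lemma along the subsequence,
$$\liminf_{j\uparrow\infty}\E F\big(\varrho|\Sp_{D_j}|\big)\ge\E F\big(\langle|g'|^{3/4},\mu_{R_Q}\rangle\big).$$
It remains to show that, if $\eps$ is small, every such limit $g$ satisfies $|g'|^{3/4}\ge(1-\theta)\varphi_Q$ on $K$.

\emph{Step 2: The limit is close to $h_Q$.} By a diagonal argument it suffices to prove the following. If $D_j$ is $\eps_j$-close to $Q$, with $\eps_j\to0$ and $R_j\to R_Q$, then $g_j\to h_Q$ locally uniformly.

As in Step 1, every subsequential limit $g$ is nonconstant. The boundaries $\partial D_j$ lie within distance $\eps_j$ of $\partial Q$, and $D_j$ contains $h_Q(0)$. By Carath\'eodory's kernel theorem, $g$ maps the interior of $R_Q$ onto the interior of $Q$. So $g=h_Q\circ\phi$ for a conformal automorphism $\phi$ of the interior of $R_Q$.

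Start a Brownian motion at a fixed interior point of $Q$. By Beurling's estimate, the distance between its exit points from $D_j$ and from $Q$ tends to zero in probability. The exit point from $Q$ is almost surely not one of the four corners. By the definition of closeness, the harmonic measures of the top and right sides of $D_j$ therefore converge to those of the top and right sides of $Q$. Hence $\phi$ preserves the harmonic measure functions of the top and right sides of $R_Q$. It therefore fixes three corners, and is the identity.
\end{proof}

\section{Appendix: Short paths to the boundary}

The quads constructed in Section~\ref{cutting} may have deep fjords, so their conformal maps need not be equicontinuous up to the boundary. The following lemma verifies the assumptions of (P4) without this property.

We pass from $R_j$ to $R_j^\delta$ by four successive \emph{cuts}. They move the right, left, top and bottom side inwards by $\delta$, in this order.

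\begin{lemma}\label{cuts}
In the setting of Proposition~\ref{conv}, write $R_j=R_{D_j}$ and $g_j=h_{D_j}$. There is $d>0$ with the following property. For every $\zeta\in(0,d/2)$, every sufficiently small $\delta_0$ and all large $j$, there is $\delta_j\in[\delta_0^2,\delta_0]$ such that the image under $g_j$ of each of the four cuts of width $\delta_j$ satisfies the assumptions of {\rm(P4)}.
\end{lemma}

\begin{proof}
We first find $d$. Let $\pi$ be a path in $R_j$ whose diameter is at least half the width of $R_j$. A Brownian motion started anywhere in a fixed small disc around the origin meets $\pi$ by the time it leaves $R_j$ with probability at least $c$. Suppose that $g_j(\pi)$ has very small diameter. Since $g$ is nonconstant, we can choose the starting point so that its image is at distance at least $c$ from $g_j(\pi)$. A planar Brownian motion killed outside a fixed bounded set is unlikely to hit a very small set at such a distance. This contradicts conformal invariance. Hence $\diam g_j(\pi)\ge d$ for some $d>0$ and all large $j$.

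Next we choose $\delta_j$. For each corner of $R_j$, the points of $R_j$ at distance $\delta$ from it, in the maximum norm, form an L-shaped curve of length $2\delta$. Let $\ell_j(\delta)$ be the total length of the images of these four curves. By the Cauchy--Schwarz inequality,
$$\int_{\delta_0^2}^{\delta_0}\frac{\ell_j(\delta)^2}{8\delta}\,d\delta\le\area(D_j).$$
So for small $\delta_0$ there is $\delta=\delta_j\in[\delta_0^2,\delta_0]$ with $\ell_j(\delta)\le\zeta$. The L-shaped curves provide the required paths for those points of the two vertical cuts which lie within distance $\delta$ of the top or bottom side.

All remaining points of the cuts lie on $\partial R_j^\delta$. Since $g'$ is square integrable, the mean value inequality shows that $\delta\sup_{\partial R^\delta}|g'|\to0$ as $\delta\downarrow0$. Thus, given $\zeta'>0$, for small $\delta_0$ and large $j$ we have
\begin{equation}\label{small}
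\delta\sup_{\partial R_j^\delta}|g_j'|\le\zeta'.
\end{equation}
By Koebe's theorem, $g_j(\partial R_j^\delta)$ then lies within distance $4\zeta'$ of $\partial D_j$.

Let $z$ lie on the top side of $R_j^\delta$; the other sides are treated in the same way. Move along this side by at most $\delta/2$ to a point $z'$ at distance at least $\delta/2$ from its endpoints. By \eqref{small}, the image of this segment has length at most $\zeta'$. The box
$$B=z'+\big(-\tfrac\delta2,\tfrac\delta2\big)\times\big(-\tfrac\delta2,\delta\big)$$
lies in the rectangle being cut, and its top side is part of the top side of that rectangle. A Brownian motion started at $z'$ leaves $B$ through the top with a probability which is an absolute positive constant. Up to its exit from $R_j$, its image is a time-changed Brownian motion started within distance $4\zeta'$ of $\partial D_j$. By Beurling's estimate, this image has diameter at most $\zeta/2$ with probability tending to one as $\zeta'\downarrow0$. For small $\zeta'$ the two events have a common outcome, which completes the required path from $z$.
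\end{proof}

\end{document}
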